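\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}

\begin{document}

\title[Connected polymatroid minors]{A short proof of a splitter theorem for
connected polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gershkoff and Oxley showed that if $N$ is a connected proper minor of a
connected $2$-polymatroid $M$, then some single-element deletion or contraction
of $M$ is connected and retains $N$ as a minor. This paper gives a short proof of
their theorem from the submodular inequality alone. The proof places no bound on
the ranks of the elements, so it also establishes their conjecture that the
theorem holds for $k$-polymatroids for every $k$.
\end{abstract}

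\maketitle

\section{Introduction}
\label{intro}

By a theorem of Tutte~\cite{tutte}, any element of a connected matroid can be
removed, by deletion or by contraction, so as to leave a connected matroid.
Brylawski~\cite{bry} and Seymour~\cite{sey} showed that one can also keep a
given connected minor that avoids the element. For polymatroids, the element
cannot be prescribed. Hall~\cite{hall} proved, however, that a connected
polymatroid with at least two elements has two elements for which Tutte's
conclusion holds. Gershkoff and Oxley~\cite{go} proved that, in a connected
$2$-polymatroid, some element can be removed while keeping both connectedness
and a given connected proper minor. In this paper, we give a short proof of the
last result that works for all polymatroids.

A \emph{polymatroid} $M$ consists of a finite set $E = E(M)$ and a
non-decreasing integer-valued function $r = r_M$ on the subsets of $E$ that
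satisfies $r(\emptyset) = 0$ and is \emph{submodular}, that is,
\[
r(X \cup Y) + r(X \cap Y) \le r(X) + r(Y) \quad\text{for all } X, Y \subseteq E.
\]
It is a \emph{$k$-polymatroid} if no single element has rank exceeding $k$. For
disjoint subsets $D$ and $C$ of $E$, the \emph{minor} $M \ba D / C$, obtained by
\emph{deleting} $D$ and \emph{contracting} $C$, has ground set $E - (C \cup D)$
and rank function $S \mapsto r(S \cup C) - r(C)$. The elements of $C \cup D$ may
be removed one at a time in any order. A \emph{$1$-separation} of $M$ is a
partition $(X,Y)$ of $E$ into two non-empty sets, its \emph{sides}, with
$r(X) + r(Y) = r(E)$. If $M$ has no $1$-separation, it is \emph{connected}.

Our main result is the next theorem. For $2$-polymatroids, it is the main
theorem of \cite{go}; in general, it was conjectured at the end of Section~3 of
that paper.

\begin{theorem}
\label{main}
Let $N$ be a connected proper minor of a connected polymatroid $M$. Then, for
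some $e$ in $E(M) - E(N)$, at least one of $M \ba e$ and $M/e$ is connected and
has $N$ as a minor.
\end{theorem}

The proof in \cite{go} compares a $1$-separation of $M \ba f$ with a
$1$-separation of $M/f$ for a single element $f$. The resulting case analysis
uses Hall's theorem, $2$-sums, and the natural matroid of a $2$-polymatroid. We
need none of these tools because we compare the deletion of one element with the
contraction of a \emph{different} element. One of the four intersections of the
sides is then forced to be empty, and this lets us replace a side that avoids
$E(N)$ by a smaller one.

The starting point of our argument, that each element of a side avoiding $E(N)$
can be both deleted and contracted without losing $N$, is taken from \cite{go}.
Choosing a minimal side and uncrossing it with a second separation is a
well-established method in matroid connectivity; see, for example, \cite{osw}.
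Guan and Jin~\cite{gj} have recently extended Tutte's theorem to polymatroids in
another direction, allowing operations intermediate between deletion and
contraction; their result does not involve a prescribed minor.

Section~\ref{prelim} proves two standard facts about $1$-separations.
Section~\ref{splitter} contains the key lemma and the proof of
Theorem~\ref{main}, and Section~\ref{conseq} notes some consequences. No result
from the literature is assumed.

\section{Preliminaries}
\label{prelim}

We write $X \cup e$ for $X \cup \{e\}$, and $X - e$ for $X - \{e\}$. The first
lemma says that a polymatroid is the direct sum of its restrictions to the sides
of a $1$-separation.

\begin{lemma}
\label{sum}
Let $(X,Y)$ be a $1$-separation of a polymatroid. If $S \subseteq X$ and
$T \subseteq Y$, then $r(S \cup T) = r(S) + r(T)$.
\end{lemma}

\begin{proof}
Applying submodularity twice gives
\begin{align*}
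r(X) + r(Y) = r(X \cup Y) &\le r(X \cup T) + r(Y) - r(T)\\
&\le r(S \cup T) + r(X) - r(S) + r(Y) - r(T).
\end{align*}
Thus $r(S) + r(T) \le r(S \cup T)$. The reverse inequality holds by
submodularity.
\end{proof}

\begin{lemma}
\label{side}
Let $(X,Y)$ be a $1$-separation of a polymatroid $M$, and let $N$ be a connected
minor of $M$. Then $E(N)$ is contained in $X$ or in $Y$. If $E(N) \subseteq Y$
and $f \in X$, then both $M \ba f$ and $M/f$ have $N$ as a minor.
\end{lemma}

\begin{proof}
Write $N = M \ba D / C$. By Lemma~\ref{sum}, for all subsets $S$ of $E(N)$,
\[
r_N(S) = r(S \cup C) - r(C)
       = r_{M/(C \cap X)}(S \cap X) + r_{M/(C \cap Y)}(S \cap Y).
\]
Hence $r_N(E(N)) = r_N(E(N) \cap X) + r_N(E(N) \cap Y)$. As $N$ is connected,
$E(N)$ avoids $X$ or $Y$. If $E(N) \subseteq Y$, then the displayed formula
becomes $r_N(S) = r_{M/(C \cap Y)}(S)$, which does not depend on $C \cap X$.
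Thus any element of $X$ can be moved between $C$ and $D$ without changing $N$.
\end{proof}

\section{A Splitter Theorem for Connected Polymatroids}
\label{splitter}

In this section, we prove Theorem~\ref{main}. The key is the following lemma.

\begin{lemma}
\label{cross}
Let $c$ and $d$ be distinct elements of a connected polymatroid $M$. Let $(A,B)$
be a $1$-separation of $M \ba d$ with $c \notin A$, and let $(U,V)$ be a
$1$-separation of $M/c$ with $d \notin U$. Then $A \cap U = \emptyset$.
\end{lemma}

\begin{proof}
Let $Z = A \cap U$ and $W = (U - A) \cup c$. Then $Z \subseteq A$ and, as
$d \notin U$, we have $W \subseteq B$. Applying Lemma~\ref{sum} to $M \ba d$, we
get $r(Z) + r(W) = r(U \cup c)$. The sets $W$ and $V \cup c$ have union $E - Z$
and intersection $\{c\}$. Therefore
\begin{align*}
r(E) \le r(Z) + r(E - Z) &\le r(Z) + r(W) + r(V \cup c) - r(\{c\})\\
&= r(U \cup c) + r(V \cup c) - r(\{c\}) = r(E),
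\end{align*}
where both inequalities are submodularity, and the last equality holds because
$(U,V)$ is a $1$-separation of $M/c$. Thus $r(Z) + r(E - Z) = r(E)$. Since $M$
is connected and $Z \neq E$, it follows that $Z$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that every single-element deletion or contraction of $M$ having $N$ as a
minor is disconnected. As $N \neq M$, there is an element $e$ and a member $M_1$
of $\{M \ba e, M/e\}$ that has $N$ as a minor. By Lemma~\ref{side}, $M_1$ has a
$1$-separation $(X,Y)$ with $E(N) \subseteq Y$. Choose $e$, $M_1$, and $(X,Y)$
with these properties so that $|X|$ is as small as possible.

Take any $f$ in $X$, and remove it from $M$ by the operation that was
\emph{not} used on $e$. That is, let
\[
M_2 =
\begin{cases}
M/f, & \text{if $M_1 = M \ba e$;}\\
M \ba f, & \text{if $M_1 = M/e$.}
\end{cases}
\]
By Lemma~\ref{side}, $N$ is a minor of both $M_1 \ba f$ and $M_1/f$, so it is a
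minor of $M_2$. Hence $M_2$ has a $1$-separation $(X',Y')$, which we label so
that $e \notin X'$. As $f \notin Y$, Lemma~\ref{cross}, with
$\{c,d\} = \{e,f\}$, shows that $X' \cap Y = \emptyset$. Thus
$X' \subseteq X - f$ and $E(N) \subseteq Y \subseteq Y'$. This contradicts the
minimality of $|X|$.
\end{proof}

\section{Consequences}
\label{conseq}

The proof of Theorem~\ref{main} also tells us where to look for a removable
element.

\begin{corollary}
\label{where}
Let $M$ be a connected polymatroid, let $M_1$ be $M \ba e$ or $M/e$, and let $N$
be a connected minor of $M_1$. If $(X,Y)$ is a $1$-separation of $M_1$ with
$E(N) \subseteq Y$, then $X$ contains an element $f$ such that both $M \ba f$
and $M/f$ have $N$ as a minor, and at least one of them is connected.
\end{corollary}

\begin{proof}
We use induction on $|X|$. Take $f$ in $X$ and define $M_2$ as in the last
proof. By Lemma~\ref{side}, both $M \ba f$ and $M/f$ have $N$ as a minor, so we
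are done if $M_2$ is connected. Otherwise, as in that proof, $M_2$ has a
$1$-separation $(X',Y')$ with $X' \subseteq X - f$ and $E(N) \subseteq Y'$. The
induction assumption then gives the required element in $X'$.
\end{proof}

Hall's theorem~\cite[Theorem~4.3]{hall}, which is an ingredient of the proof in
\cite{go}, can now be deduced from Theorem~\ref{main}.

\begin{corollary}
\label{two}
If $M$ is a connected polymatroid with $|E(M)| \ge 2$, then there are at least
two elements $e$ for which $M \ba e$ or $M/e$ is connected.
\end{corollary}

\begin{proof}
Taking $N$ to be empty in Theorem~\ref{main} gives one such element $x$. Taking
$N$ to be $M \ba (E - x)$ gives another.
\end{proof}

Finally, none of the proofs above uses the fact that $r$ is non-decreasing or
integer-valued. With the same definitions of minors and connectedness,
Theorem~\ref{main} and its corollaries therefore hold for every real-valued
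submodular function $r$ on the subsets of a finite set with $r(\emptyset) = 0$.

\end{document}
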